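# Clearing Markets via Bundles at Near-Logarithmic Loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feldman and Lucier asked how much welfare survives when a seller may bundle the items but must then reach a Walrasian equilibrium over the bundles. Consider $n$ buyers with arbitrary monotone valuations over $m$ items, and let $\mu=\min(m,n)$. The best known loss factor was $\tilde O(\sqrt\mu)$, against a lower bound of $\Omega(\log\mu)$. We prove an upper bound of $O(\log\mu\log\log\mu)$. The guarantee holds even for revenue, and it comes from an efficient procedure that converts any allocation into an equilibrium. For gross-substitutes markets we also prove a tight $\Theta(\log\mu)$ bound for revenue.

## 1. Introduction

### Model

There is a set $M$ of $m$ indivisible items, and there are $n$ buyers. Buyer $i$ has a monotone valuation $v_i:2^M\to\mathbb R_{\ge0}$ with $v_i(\emptyset)=0$. The *welfare* of an allocation $(X_i)$ of disjoint sets is $\sum_i v_i(X_i)$, and its maximum is $\mathrm{OPT}$. Write $\mu=\min(m,n)$ and $H_\mu=\sum_{t=1}^{\mu}1/t$.

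The seller partitions $M$ into nonempty *bundles* and gives each a nonnegative price. A buyer's utility for a set of bundles is her value for their union minus the sum of their prices. She *demands* any set that maximizes this utility. An **equilibrium** is a priced partition together with an assignment of all the bundles in which every buyer receives a set she demands. Its *revenue* is the sum of the prices. Utilities are nonnegative, so its welfare is at least its revenue.

This is the market-clearing combinatorial Walrasian equilibrium (MC-CWE) of Feldman and Lucier [1], called a competitive bundling equilibrium in [3]. The definition in [1] also allows an unsold bundle of price zero. By monotonicity such a bundle can be handed to any buyer, so the guarantees are the same.

We may assume that each buyer receives at most one bundle. Merging her bundles and adding their prices only removes options from the market.

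As in [1,2,3], algorithms use value queries and demand queries over bundles. A demand query presents disjoint priced bundles to a buyer, who returns a utility-maximizing subset. *Efficiently* means with polynomially many queries and arithmetic operations in $m$ and $n$.

### Previous results

If bundles of positive price may remain unsold, Feldman, Gravin and Lucier [2] showed that half the welfare of any allocation can be kept.

Feldman and Lucier [1] asked what happens when the market must clear. They showed that no welfare is lost for super-additive valuations. For uniform budget-additive valuations, they converted any allocation into an equilibrium with at least half its welfare.

The strongest general results I know of are due to Dobzinski, Feldman, Talgam-Cohen and Weinstein [3]:

* Every market has an equilibrium whose welfare, and even revenue, is at least $\mathrm{OPT}/\tilde O(\sqrt\mu)$.
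* The welfare loss is $O(\log\mu)$ for identical items and for budget-additive valuations.
* A welfare loss of $\Omega(\log\mu)$ can be unavoidable, even for subadditive valuations.
* Revenue $\Omega(\mathrm{OPT}/\log\mu)$ is attainable for two subclasses of weighted matroid rank valuations.

They left open whether $\tilde O(\sqrt\mu)$ can be improved, even for subadditive or submodular valuations. They also asked whether their revenue bound extends to all gross-substitutes valuations.

### New results

**Theorem 1.** Let $K=1120\ln(2\mu)$ and $\rho=\lceil 2K\ln K\rceil$. For arbitrary monotone valuations, any allocation of welfare $W$ can be efficiently converted into an equilibrium of revenue at least $W/\rho$. In particular, every market has an equilibrium with

$$\text{welfare}\ \ge\ \text{revenue}\ \ge\ \frac{\mathrm{OPT}}{O(\log\mu\,\log\log\mu)} .$$

**Theorem 2.** For arbitrary monotone valuations, any equilibrium of welfare $W$ can be efficiently converted into an equilibrium of revenue at least $W/(1+4H_\mu)$. In particular, every gross-substitutes market has an equilibrium of revenue at least $\mathrm{OPT}/(1+4H_\mu)$.

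These theorems answer both questions of [3] affirmatively. The table lists loss factors relative to $\mathrm{OPT}$.

| Valuations | Objective | Previous upper bound | This paper | Known lower bound |
|---|---|---|---|---|
| general or subadditive | welfare or revenue | $\tilde O(\sqrt\mu)$ | $O(\log\mu\log\log\mu)$ | $\Omega(\log\mu)$ |
| gross substitutes | revenue | $\tilde O(\sqrt\mu)$ | $1+4H_\mu$ | $H_\mu$ |

Theorem 1 is optimal up to a factor $O(\log\log\mu)$, which I do not know how to remove. Theorem 2 is optimal up to a factor $4+o(1)$. The class-specific welfare bounds of [1,3] remain better on their own classes. I have not optimized constants.

Theorem 1 can be applied to the output of any welfare algorithm. Feige's randomized 2-approximation [8] gives an efficiently computable equilibrium with expected revenue $\mathrm{OPT}/O(\log\mu\log\log\mu)$ for subadditive buyers. The $O(\sqrt m)$-approximation of Blumrosen and Nisan [9] gives an $\tilde O(\sqrt m)$-approximate equilibrium for all monotone buyers. Up to logarithmic factors, this is the ratio that [1] obtained for super-additive buyers.

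### Outline

The difficulty is that leftover items must be put into some bundle. The enlarged bundle may attract a buyer who abandons her own bundle, which creates a new leftover.

Section 3 controls this process with a matching potential. The result is a dichotomy. Take disjoint bundles held by distinct buyers, and discount each below its holder's value. Then either some holder can profitably buy two or more of them, or there is an equilibrium whose revenue is at least half the total discount.

Section 4 applies the dichotomy repeatedly, merging bundles whenever the first alternative occurs. A buyer may provisionally hold several bundles, as long as their recorded values lie on different scales. A second potential shows that the discounts cannot use up the initial welfare. Hence the second alternative must eventually occur.

## 2. Two known tools

Proofs of both tools are included for completeness.

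A *partial equilibrium* is a priced partition of all of $M$ in which the bundles have distinct *owners*, and each owner demands the set consisting of her own bundle. Nothing is required of the other buyers.

**Lemma 3** ([3], building on [2]). A partial equilibrium can be efficiently converted into an equilibrium with at least the same revenue.

*Proof.* Call a non-owner *unhappy* if some set of bundles gives her positive utility. While there is an unhappy buyer $a$, run the following phase.

Maintain a set $\mathcal S$ of bundles, initially empty. Let $A$ consist of $a$ and the owners of the bundles in $\mathcal S$. Each bundle in $\mathcal S$ has a *parent*: a buyer who demands that bundle alone and who entered $A$ before its owner.

For $i\in A$, let $\varepsilon_i\ge0$ be her best utility minus her best utility from sets disjoint from $\mathcal S$. Choose $i$ minimizing $\varepsilon_i$, and let $T$ be her best set disjoint from $\mathcal S$. Raise every price in $\mathcal S$ by $\varepsilon_i$.

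Every set meeting $\mathcal S$ loses at least $\varepsilon_i$ in utility, and a single bundle of $\mathcal S$ loses exactly $\varepsilon_i$. So all owners and parents still demand their bundles, and $i$ now demands $T$.

If $|T|=1$, add that bundle to $\mathcal S$ with parent $i$ and repeat. Otherwise, pass bundles from owners to parents along the path from $i$ back to $a$, so that $i$ is the only non-owner in $A$. If $T=\emptyset$, end the phase. If $|T|\ge2$, merge $T$ into one bundle at the sum of its prices, make $i$ its owner, and end the phase.

Each phase ends in a partial equilibrium and does not decrease revenue. It either reduces the number of bundles, or keeps that number and reduces the number of unhappy buyers. There are at most $n$ bundles, so after $O(n^2)$ phases nobody is unhappy. ∎

For the second tool, consider a complete bipartite graph with sides $I,J$ and real edge weights $a_{ij}$. Let $g$ be the maximum weight of a matching, not necessarily perfect. For $c\in I$, let $g_{-c}$ be the maximum weight of a matching that avoids $c$.

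**Lemma 4** (Demange [4], Leonard [5]). One can efficiently find $y\in\mathbb R^I_{\ge0}$ and $q\in\mathbb R^J_{\ge0}$ such that

$$y_i+q_j\ge a_{ij}\ \text{ for all }i,j,\qquad \sum_i y_i+\sum_jq_j=g,\qquad g_{-c}=g-y_c\ \text{ for all }c\in I.$$

Call an edge *tight* if $y_i+q_j=a_{ij}$. Every matching of weight $g$, and every matching of weight $g_{-c}$ that avoids $c$, uses only tight edges.

*Proof.* By linear programming duality, some nonnegative $(y,q)$ satisfies the first two conditions. Choose one that minimizes $\sum_j q_j$.

Every nonempty $Z\subseteq\{j:q_j>0\}$ has more than $|Z|$ neighbours along tight edges. Otherwise we could lower $q$ slightly on $Z$ and raise $y$ by the same amount on these neighbours. That would keep the dual solution optimal and reduce $\sum_jq_j$.

Fix $c$. By Hall's theorem, some tight matching avoids $c$ and covers $\{j:q_j>0\}$. By complementary slackness, a maximum-weight matching with any edge at $c$ removed is tight and covers $\{i\ne c:y_i>0\}$.

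The Mendelsohn–Dulmage theorem [6] says that if a set on each side of a bipartite graph is covered by some matching, then one matching covers both sets. So a single tight matching avoids $c$ and covers both of our sets. Its weight is $g-y_c$.

Summing the dual constraints over a matching gives $g_{-c}\le g-y_c$ and the claims about tight edges. Finally, $y_c=g-g_{-c}$ and $q_j=\max\{0,\max_i(a_{ij}-y_i)\}$, so both vectors can be computed from maximum-weight matchings. ∎

## 3. The clearing lemma

For indexed sets $B_j$ and numbers $r_j$, write $B_T=\bigcup_{j\in T}B_j$ and $r(T)=\sum_{j\in T}r_j$.

**Lemma 5.** Let $I$ be a nonempty set of buyers, and let $(B_i)_{i\in I}$ be disjoint nonempty sets of items, not necessarily covering $M$. Let $r_i,o_i\ge0$ for $i\in I$ satisfy

$$v_i(B_T)\le o_i+r(T)\qquad\text{for all } i\in I \text{ and all } T\subseteq I \text{ with } |T|\ge2. \tag{1}$$

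Then one can efficiently find an equilibrium of the whole market with revenue at least $S/2$, where

$$S=\sum_{i\in I}\bigl(v_i(B_i)-o_i-r_i\bigr).$$

Think of $r_j$ as a reserve price for $B_j$, and of $o_i$ as an outside option for buyer $i$.

*Proof.* Let $V=\max_i v_i(M)$, the maximum being over all buyers. Selling $M$ as one bundle at price $V$ is an equilibrium. So we may assume $V<S/2$.

**Edge weights.** Choose $z\in I$ with the smallest $r_z$. For $i\in I$ and $j\in I\setminus\{z\}$, put

$$a_{ij}=v_i(B_j)-o_i-r_j .$$

Monotonicity and (1), applied to $T=\{j,z\}$, give

$$a_{ij}\le v_i(B_j\cup B_z)-o_i-r_j\le r_z\le r_j. \tag{2}$$

**The potential.** For $J\subseteq I\setminus\{z\}$, let $U_J=M\setminus B_J$ be the bundle of all leftover items. It contains $B_z$, so it is nonempty. Let $g(J)$ and $g_{-c}(J)$ be the matching values for the weights $a_{ij}$ on $I\times J$. Define

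$$\Psi(J)=\max_{c\in I}\ \bigl[v_c(U_J)-o_c+g_{-c}(J)\bigr].$$

We start from $J=I\setminus\{z\}$ and shrink $J$ while maintaining $\Psi(J)\ge S$. This holds initially: take $c=z$ and match each $j\in J$ to itself.

Since $\Psi(J)\le V+g(J)$, the invariant and (2) imply

$$r(J)\ \ge\ g(J)\ \ge\ S-V\ >\ S/2\ >\ 0. \tag{3}$$

**One iteration.** Take $(y,q)$ from Lemma 4 for $I\times J$. Set $p_j=r_j+q_j$ and $u_i=o_i+y_i$. Then

$$v_i(B_T)-p(T)\le u_i\qquad\text{for all } i\in I,\ T\subseteq J. \tag{4}$$

For $T=\emptyset$ this is trivial. For $|T|=1$ it is dual feasibility, and equality holds on tight edges. For $|T|\ge2$ it follows from (1).

Now define

$$\pi=\max_{i\in I,\ T\subseteq J}\ \bigl[v_i(U_J\cup B_T)-p(T)-u_i\bigr], \tag{5}$$

and let $(c,T^*)$ attain the maximum. By (3), $g(J)>0$, so some edge $ij$ is tight. Taking this $i$ and $T=\{j\}$ in (5), monotonicity gives $\pi\ge0$.

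Taking $T=\emptyset$ in (5) and using $g_{-i}(J)=g(J)-y_i$ gives

$$\Psi(J)=g(J)+\max_{i\in I}\,[v_i(U_J)-u_i]\ \le\ g(J)+\pi. \tag{6}$$

Let $F$ be a maximum-weight matching among those that avoid $c$. It is tight and has weight $g(J)-y_c$. Let $J'$ be the set of $j\in J\setminus T^*$ that $F$ covers.

*Case 1: $J'=J$.* Then $T^*=\emptyset$ and $F$ covers $J$. Give each $B_j$, $j\in J$, to its partner in $F$ at price $p_j$. Give $U_J$ to $c$ at price $\pi$.

By (4) and (5), no set of these bundles gives a buyer $i\in I$ utility above $u_i$. Every owner $i$ obtains exactly $u_i$. So this is a partial equilibrium, and by (3) its revenue is at least $r(J)>S/2$. Lemma 3 finishes the proof.

*Case 2: $J'\subsetneq J$.* We have $U_{J'}\supseteq U_J\cup B_{T^*}$. Deleting from $F$ the edges whose endpoint in $J$ lies in $T^*$ leaves a matching on $I\times J'$ that avoids $c$. By (2), the deleted edges have total weight at most $r(T^*)$. Hence

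$$
\begin{aligned}
\Psi(J')&\ge v_c(U_J\cup B_{T^*})-o_c+g(J)-y_c-r(T^*)\\
&=\pi+p(T^*)+g(J)-r(T^*)\\
&\ge \pi+g(J)\ \ge\ \Psi(J),
\end{aligned}
$$

where the last step is (6). Replace $J$ by $J'$ and repeat.

Case 2 occurs fewer than $|I|$ times, so Case 1 is reached. The maximum in (5) takes one demand query per buyer: offer $U_J$ at price zero and each $B_j$ at price $p_j$. By monotonicity, $U_J$ can be added to the answer. ∎

## 4. Proof of Theorem 1

Let $(X_i)$ be the given allocation. We may assume $W>0$, and we scale all values so that $W=2\mu$. Put

$$R=W/\rho,\qquad \ell=\ln(2\mu),\qquad \lambda=3/2 .$$

We will use $\sum_{j\ge0}\lambda^{-j/2}<5.5$. Also, $\rho\le K^2$, so

$$K\ln\rho\le 2K\ln K\le\rho. \tag{7}$$

### 4.1 Lots

A *lot* consists of a set $B$ of items, a buyer $i$ who *holds* it, and a *weight* $w$ with $1\le w\le v_i(B)$. Its *rank* is the integer $s\ge0$ with $\lambda^s\le w<\lambda^{s+1}$. We maintain a collection of lots with three properties:

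1. Their item sets are pairwise disjoint.
2. The lots held by any one buyer have distinct ranks.
3. Their total weight is at most $W$.

A buyer may hold several lots, so the total weight need not be the welfare of any allocation. It is only an accounting device. A holder's *top lot* is her lot of highest rank.

Initially, each buyer with $v_i(X_i)\ge1$ holds the lot $X_i$ with weight $v_i(X_i)$. At most $\mu$ buyers have $v_i(X_i)>0$. So there are at most $\mu$ lots, and their total weight is at least $W-\mu=W/2$.

### 4.2 The algorithm

While lots remain, let $b$ be the lowest rank of any lot, and let $N_t$ be the number of buyers whose top lot has rank $t$. Put

$$Q=\max_t N_t\lambda^{t/2},$$

and let $s$ attain the maximum. Note that $s\ge b$.

**Discard.** If $Q\lambda^{b/2}<8R$, delete all lots of rank $b$ and start the next iteration.

Otherwise $N_s\lambda^s=Q\lambda^{s/2}\ge 8R$. Let $I$ be the set of the $N_s$ buyers whose top lot has rank $s$. For $i\in I$, let $B_i$ and $w_i$ be the item set and weight of her top lot. Put

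$$r_i=w_i-\frac{2R}{N_s}\ \ge\ \tfrac34\lambda^s. \tag{8}$$

Then take one of the following two steps.

**Merge.** If some $i\in I$ and some $T\subseteq I$ with $|T|\ge2$ satisfy $v_i(B_T)>r(T)$, delete the top lots of the buyers in $T$. Create one lot with item set $B_T$, holder $i$ and weight $r(T)$. All other lots are kept.

**Stop.** If there is no such pair $(i,T)$, apply Lemma 5 with all $o_i=0$ and output the resulting equilibrium.

At a Stop step, (1) holds and $S\ge\sum_{i\in I}(w_i-r_i)=2R$. So the output has revenue at least $R$, as required.

The three properties are preserved. The only point that needs checking is property 2 after a merge. By (8), the new lot has weight at least $2\cdot\frac34\lambda^s=\lambda^{s+1}$. Its rank therefore exceeds $s$, while all other lots of its holder have rank at most $s$.

The test for a merge is efficient. For each $i\in I$ and each pair $\{j,j'\}\subseteq I$, make a demand query with $B_j,B_{j'}$ priced at zero and every other $B_k$, $k\in I$, priced at $r_k$. By monotonicity, this maximizes $v_i(B_T)-r(T)$ over all $T\supseteq\{j,j'\}$.

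Every discard and every merge reduces the number of lots, so there are at most $\mu$ such steps. It remains to show that the lots never run out. We prove that the total weight lost is less than $W/2$.

### 4.3 Weight lost in discards

At a discard, the number of buyers who hold any lot is

$$\sum_{t\ge b}N_t\le Q\sum_{t\ge b}\lambda^{-t/2}\le 5.5\,Q\lambda^{-b/2}.$$

By property 2, each holds at most one lot of rank $b$, and that lot has weight below $1.5\lambda^b$. So the weight lost is at most $8.25\,Q\lambda^{b/2}<66R$.

The lowest rank never decreases, so each rank is discarded at most once. Weights lie in $[1,2\mu]$, so there are at most $1+\log_\lambda(2\mu)\le4\ell$ ranks. Therefore

$$\text{total weight lost in discards}\ \le\ 264\,R\ell. \tag{9}$$

### 4.4 Weight lost in merges

We use the potential

$$P=\sum_{\text{lots}}\sqrt{w}.$$

Whenever a lot exists, $1\le P\le W=2\mu$. Discards decrease $P$. Consider a merge, and let $P$ and $P'$ be the potential before and after it.

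**The potential drops.** The deleted lots contribute at least $|T|\lambda^{s/2}$. Since $|T|\ge2$, the new lot contributes at most

$$\sqrt{|T|\lambda^{s+1}}\ \le\ \sqrt{3/4}\;|T|\lambda^{s/2}\ \le\ \tfrac78|T|\lambda^{s/2}.$$

Thus $P-P'\ge |T|\lambda^{s/2}/8$. The weight lost in this merge is

$$\frac{2R|T|}{N_s}=\frac{2R\,|T|\lambda^{s/2}}{Q}\ \le\ 16R\,\frac{P-P'}{Q}. \tag{10}$$

**The chosen rank carries a large share of the potential.** By property 2, a buyer whose top lot has rank $t$ contributes at most $\sum_{t'\le t}\lambda^{(t'+1)/2}\le7\lambda^{t/2}$ to $P$. Hence

$$P\le7\sum_{t\ge b}N_t\lambda^{t/2}.$$

Every term of this sum is at most $Q$. There is also a second bound. Property 3 gives $N_t\lambda^t\le W=\rho R$. Since this step is not a discard, $R\le Q\lambda^{b/2}/8$. Together these give

$$N_t\lambda^{t/2}\le\frac{\rho}{8}\,Q\,\lambda^{-(t-b)/2}.$$

Let $h=\lceil2\log_\lambda(\rho/8)\rceil$. The terms with $b\le t<b+h$ sum to at most $hQ$. By the second bound, the remaining terms sum to at most $5.5Q$. Since $2/\ln\lambda<5$ and $2\log_\lambda 8>10$, we have $h+5.5\le5\ln\rho-3$. Therefore

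$$P\le 7Q\,(5\ln\rho-3). \tag{11}$$

**Summing over merges.** By (10) and (11), the weight lost in one merge is at most

$$112R\,(5\ln\rho-3)\,\frac{P-P'}{P}\ \le\ 112R\,(5\ln\rho-3)\,\ln\frac{P}{P'} .$$

The potential never increases, starts at no more than $2\mu$, and is at least $1$ after every merge. So the logarithms sum to at most $\ell$, and

$$\text{total weight lost in merges}\ \le\ (560\ln\rho-336)\,R\ell. \tag{12}$$

### 4.5 Conclusion

By (9) and (12), the total weight lost is strictly less than

$$560\,R\ell\ln\rho=\tfrac12RK\ln\rho\le\tfrac12R\rho=W/2,$$

where the inequality is (7). The initial weight is at least $W/2$, so the lots never run out. The algorithm therefore reaches a Stop step and outputs an equilibrium of revenue at least $R=W/\rho$. ∎

## 5. Proof of Theorem 2

We combine Lemma 5 with a flat surcharge on each bundle. Such surcharges were used in [2] for markets that need not clear.

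Take an equilibrium of welfare $W$ in which $k\le\mu$ buyers each receive one bundle. Let buyer $i$ receive $B_i$ at price $p_i$, with utility $u_i=v_i(B_i)-p_i$. Number these buyers so that $u_1\ge\dots\ge u_k\ge0$.

Fix $t\le k$ and let $I=\{1,\dots,t\}$. For $i\in I$, put

$$r_i=p_i+u_t/2,\qquad o_i=u_i-u_t .$$

Both are nonnegative. Each buyer demands her own bundle, so for $i\in I$ and $T\subseteq I$ with $|T|\ge2$,

$$v_i(B_T)\le u_i+p(T)=o_i+u_t+p(T)\le o_i+r(T).$$

Thus (1) holds. Also $v_i(B_i)-o_i-r_i=u_t/2$ for every $i\in I$. Lemma 5 therefore gives an equilibrium of revenue at least $tu_t/4$.

Let $R^*$ be the largest revenue among these $k$ equilibria and the original one. Then

$$W=\sum_{i=1}^kp_i+\sum_{t=1}^ku_t\ \le\ R^*+\sum_{t=1}^k\frac{4R^*}{t}\ \le\ (1+4H_\mu)R^*.$$

This proves the first claim. A gross-substitutes market has a Walrasian equilibrium [7], whose welfare is $\mathrm{OPT}$ by the first welfare theorem. Starting from that equilibrium proves the second claim. ∎

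## 6. The known lower bounds

For completeness, here are the examples behind the last column of the table (see [2,3]). Let $n=m=\mu\ge2$.

**Revenue.** Let buyer $i$ value every nonempty set at $1/i$. These valuations are unit-demand, hence gross substitutes, and $\mathrm{OPT}=H_\mu$.

Suppose an equilibrium sells $k$ bundles to $k$ distinct buyers. All bundles have the same price, since otherwise some owner would switch. Some owner has index at least $k$, so this price is at most $1/k$. The revenue is therefore at most $1$.

**Welfare.** Change buyer 1 so that she values $M$ at $3$ and every other nonempty set at $3/2$. All valuations are subadditive, and $\mathrm{OPT}\ge H_\mu$.

If $k\ge2$ bundles are sold to distinct buyers, the same argument shows that their total price is at most $1$. Buyer 1 would then get utility at least $2$ from buying everything, but her utility in the outcome is at most $3/2$. So every equilibrium gives all items to one buyer and has welfare at most $3$.

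The worst-case welfare loss from clearing a market via bundles therefore lies between $\Omega(\log\mu)$ and $O(\log\mu\log\log\mu)$.
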